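\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Nom#1{{\mathcal N}_{#1}}
\def\Sinv#1{{#1}^{(-)}}
\def\SinvT#1{{#1}^{(-)T}}
\def\schur{\circ}
\def\com{\mathbb{C}}
\def\ints{\mathbb{Z}}
\def\Br#1{\mathrm{Br}_{#1}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\Om{\Omega}

\begin{document}
\title{Knot Invariants of Imprimitive Jones Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin model, or more generally an invertible Jones pair, determines
both a link invariant and an association scheme.  Many models have been
built on imprimitive schemes in the hope of finding new invariants.

We prove a reduction theorem that applies to every such model.  If its
scheme is imprimitive, then either the model is a tensor product, or it
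is fibred over a finite abelian group and the braid group permutes the
fibres as it permutes Fox colourings.  It follows that, on knots whose
determinant is coprime to the order of the model, the invariant is a
product of invariants attached to primitive schemes.  When the odd part
of the order is squarefree, this holds for all knots.  We also show that
a four-weight spin model and Yamada's symmetric spin model built from it
agree on every knot.  Hence four-weight spin models give no knot
invariants beyond those of Jones' symmetric spin models.
\end{abstract}

\maketitle

\section{Introduction}
\label{section_Introduction}

Jones \cite{VJ_Knot} showed how to obtain a link invariant from a
symmetric matrix that satisfies two identities, and called such a matrix
a spin model.  The main problem of the subject is to decide which
invariants arise in this way.  Every spin model lies in the Bose-Mesner
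algebra of a self-dual association scheme, called its Nomura algebra
\cite{N_Alg,JMN}.  The four-weight spin models of Bannai and Bannai
\cite{BB_4wt} form a larger class.  They are equivalent to the invertible
Jones pairs of Chan, Godsil and Munemasa \cite{CGM}, and they too have
Nomura algebras.

The Potts models of order at least five, the cyclic models of prime order
and Jaeger's Higman-Sims model \cite{J_SRG} have primitive Nomura
algebras.  The large supply of further examples comes from imprimitive
schemes.  It includes Nomura's Hadamard models \cite{N_Had}, their
non-symmetric relatives \cite{JN,IM}, and the symmetric model $V$ of
order $4n$ that Yamada \cite{Yamada} obtains from a four-weight model of
order $n$.  Jaeger \cite{J_New} expressed the invariant of a Hadamard
model in terms of the Jones polynomials of sublinks.  Chan and Godsil
\cite{CG} analysed the scheme of $V$.  They asked how the invariant of $V$
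is related to the invariant of the four-weight model, and how a spin
model with the structure of $V$ can be recognized.

In this paper we treat all imprimitive models at once.  We work with
\textsl{Jones triples}, a class that contains the invertible Jones pairs
and is closed under the reductions we need.  Our main result,
Theorem~\ref{thm_main}, says that for each triple of order $n$ there are
primitive triples of orders $n_1,\ldots,n_t$ and an integer $m$, with
$n=m^2n_1\cdots n_t$, such that the link invariants satisfy
\[
Z(L)=Z_1(L)\cdots Z_t(L)
\]
whenever the determinant of $L$ is coprime to $m$.  The determinant of a
knot is odd, so only the odd primes whose squares divide $n$ impose any
condition on knots.  In particular, two knots of determinant one that are
distinguished by some spin model are already distinguished by a primitive
triple.  In Section~\ref{section_V} we answer the first question of Chan
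and Godsil for knots, and give a test for the block structure of $V$.  We
do not classify the primitive triples; Section~\ref{section_Comments}
lists what remains open.

The closest earlier results concern the shape of the matrices.  Hosoya
and Suzuki \cite{HS} related type-II matrices with imprimitive Nomura
algebras to generalized tensor products.  Jaeger and Nomura \cite{JN} and
Ikuta and Nomura \cite{IN} found block forms for non-symmetric spin
models.  Our division into two cases is suggested by two constructions
for braided tensor categories, namely M\"uger's factorization theorem
\cite{Mueger} and Brugui\`eres' modularization \cite{Brug}.  The proofs
use only matrices.

\section{Jones Triples}
\label{section_Triples}

We write $M\schur N$ for the entrywise product of two matrices, and
$\Sinv{M}$ for the matrix whose entries are the reciprocals of those of
$M$.  A square matrix $W$ of order $n$ with no zero entries is
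\textsl{type II} if
\[
W^{-1}=n^{-1}\SinvT{W}.
\]

Let $\Om$ and $\Om'$ be sets of size $n$.  Let $A$, $B$ and $C$ be
type-II matrices indexed by $\Om\times\Om$, $\Om\times\Om'$ and
$\Om'\times\Om'$, respectively.  For $y$ in $\Om'$, let $D_y$ be the
diagonal matrix formed from column $y$ of $B$.  For $x$ in $\Om$, let
$D'_x$ be the diagonal matrix formed from row $x$ of $B$.  We call
$(A,B,C)$ a \textsl{Jones triple} of order $n$ if, for all $x$ and $y$,
\begin{equation}
\label{eqn_triple}
AD_yA=D_yAD_y,\qquad CD'_xC=D'_xCD'_x.
\end{equation}
In the language of \cite{CGM}, both $(A,B)$ and $(C,B^T)$ are one-sided
Jones pairs.  The pair $(A,B)$ is an invertible Jones pair precisely when
$(A,B,A)$ is a Jones triple.  In particular, a symmetric spin model $W$
with loop variable $d$ gives the triple $(d^{-1}W,\Sinv{W},d^{-1}W)$.
If $(A,B,C)$ is a triple then so is $(C,B^T,A)$, and we refer to this
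exchange when we argue by symmetry.

We will use the first relation in (\ref{eqn_triple}) in the forms
\begin{equation}
\label{eqn_conj}
AD_yA^{-1}=D_y^{-1}AD_y,\qquad A^{-1}D_yA=D_yAD_y^{-1}.
\end{equation}
The diagonal entries of the second equation show that $A(x,x)$ is the
mean of the entries in column $y$ of $B$, for all $x$ and $y$.  Hence $A$
has constant diagonal, say $\alpha$.  The inverse of the same equation
shows that each column of $\Sinv{B}$ has mean $(n\alpha)^{-1}$, which is
the diagonal entry of $A^{-1}$.  By symmetry the same holds for $C$ and
the rows of $B$.  The constant $\alpha$ is the same in both cases, since
it is the mean of all entries of $B$.  We put $a=\alpha\sqrt{n}$.

Now we recall Jones' construction of representations of the braid group
$\Br{\ell}$, with its standard generators $\sigma_1,\ldots,\sigma_{\ell-1}$.
Let $(\Om_s,A_s,B_s)$ equal $(\Om,A,B)$ when $s$ is odd and
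$(\Om',C,B^T)$ when $s$ is even.  On the space
\[
\com^{\Om_1}\otimes\cdots\otimes\com^{\Om_{r+1}},
\]
let $\sigma_{2s-1}$ act as $A_s$ on the $s$-th factor, and let
$\sigma_{2s}$ multiply the basis vector
$e_{x_1}\otimes\cdots\otimes e_{x_{r+1}}$ by $B_s(x_s,x_{s+1})$.  By
(\ref{eqn_triple}) this is a representation of $\Br{2r+2}$.  Let $\tau$
denote its trace divided by its dimension; the value of $\tau$ on a given
braid does not depend on $r$.  The diagonal entries and means computed
above give
\[
\tau(\beta\sigma_\ell^{\pm1})=a^{\pm1}n^{-1/2}\,\tau(\beta)
\qquad\text{for } \beta\in\Br{\ell}.
\]
Let $e(\beta)$ be the exponent sum of $\beta$.  By Markov's theorem,
\[
Z(L)=a^{-e(\beta)}\,n^{(\ell-1)/2}\,\tau(\beta)
\]
depends only on the oriented link $L$ that is the closure of
$\beta\in\Br{\ell}$.  We call $Z$ the \textsl{invariant} of the triple.
It equals $1$ on the unknot, and it is identically $1$ when $n=1$.

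For an invertible Jones pair it is usual to take $B_s=B$ for all $s$.
This gives the same invariant.  Indeed any sequence of matrices $B_s$
chosen from $B$ and $B^T$ defines a representation, and we may take a
long sequence that contains both the constant and the alternating
pattern.  A shift of the generators is induced by conjugation in a larger
braid group, so the two patterns give the same $\tau$.

For $y$ in $\Om_{r+1}$, the basis vectors with $x_{r+1}=y$ span a
subspace of dimension $n^r$ that is invariant under $\Br{2r+1}$.  Let
$\rho_y$ denote the representation on this subspace.

\begin{lemma}
\label{lem_one_spin}
If $L$ is the closure of $\beta\in\Br{2r+1}$, then for every $y$ in
$\Om_{r+1}$,
\[
Z(L)=a^{-e(\beta)}\tr\rho_y(\beta).
\]
\end{lemma}
{\sl Proof.}
Since $n^r\tau(\beta)$ is the mean of the numbers $\tr\rho_y(\beta)$, it
is enough to show that the representations $\rho_y$ are equivalent.  We
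view them as acting on the first $r$ tensor factors, so that only
$\sigma_{2r}$ depends on $y$.  Fix $z$ in $\Om'$ and let $\sigma_0$ act as
$D_z$ on the first factor.  Then $\sigma_0,\ldots,\sigma_{2r}$ satisfy the
braid relations, and conjugation by $\sigma_0\sigma_1\cdots\sigma_{2r}$
sends $\sigma_{i-1}$ to $\sigma_i$ for $i=1,\ldots,2r$.  Thus $\rho_y$ is
equivalent to the representation given by
$\sigma_0,\ldots,\sigma_{2r-1}$, and this does not depend on $y$.\qed

Replacing $A$ or $C$ by a conjugate under a diagonal matrix gives a
triple with equivalent representations, and hence with the same
invariant.  This is the odd gauge transformation of Jaeger \cite{J_4wt}.

\section{Closed Relations}
\label{section_Closed}

Let $W$ be a type-II matrix of order $n$.  Its \textsl{Nomura algebra}
$\Nom{W}$ consists of the matrices $M$ for which every vector
$We_b\schur\Sinv{W}e_c$ is an eigenvector.  The corresponding eigenvalue
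is the $bc$-entry of a matrix $\Theta_W(M)$.  Jaeger, Matsumoto and
Nomura \cite{JMN} proved that $\Nom{W}$ is a Bose-Mesner algebra, that
$\Theta_W$ is a linear bijection from $\Nom{W}$ to $\Nom{W^T}$ which
commutes with the transpose, and that
\begin{equation}
\label{eqn_duality}
\begin{gathered}
\Theta_W(MN)=\Theta_W(M)\schur\Theta_W(N),\qquad
\Theta_W(M\schur N)=n^{-1}\Theta_W(M)\Theta_W(N),\\
\Theta_{W^T}(\Theta_W(M))=nM^T.
\end{gathered}
\end{equation}

For invertible Jones pairs, the next lemma is due to Bannai, Guo and
Huang (see \cite{Ban}).  We check that the argument of \cite{CGM} applies
to triples.

\begin{lemma}
\label{lem_Nomura}
If $(A,B,C)$ is a Jones triple, then
\[
\Nom{A}=\Nom{A^T}=\Nom{B},\qquad \Nom{C}=\Nom{C^T}=\Nom{B^T}.
\]
Moreover $\Theta_A=\Theta_{A^T}$, $\Theta_C=\Theta_{C^T}$ and
$\Theta_C\Theta_B=\Theta_B\Theta_A$.
\end{lemma}
{\sl Proof.}
Let $\Nom{A,B}$ be the algebra of matrices that have each
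$Ae_x\schur Be_y$ as an eigenvector, and let $\Theta_{A,B}$ record the
eigenvalues.  Theorems~10.3 and 10.4 of \cite{CGM} give the following for
any two type-II matrices $A$ and $B$.  Suppose $F,G\in\Nom{A,B}$.  If
$M\in\Nom{A}\cup\Nom{B}$ then $M\schur G\in\Nom{A,B}$, and if
$M\in\Nom{A}$ then
\[
\Theta_{A,B}(M\schur G)=n^{-1}\Theta_A(M)\,\Theta_{A,B}(G).
\]
Also $F\schur G^T\in\Nom{A}\cap\Nom{B}$, and
\[
\Theta_B(F\schur G^T)=n^{-1}\Theta_{A,B}(F)^T\,\Theta_{A,B}(G).
\]

By (\ref{eqn_triple}), the matrices $A$ and $A^{-1}$ lie in $\Nom{A,B}$,
with images $B$ and $\Sinv{B}$.  Let $M\in\Nom{A}\cup\Nom{B}$, and take
$F=M\schur A$ and $G=A^{-1}$.  Then $F\schur G^T=n^{-1}M$.  Hence
$\Nom{A}=\Nom{B}$ and
\begin{equation}
\label{eqn_ThetaB}
\Theta_B(M)^T=B^{-1}\Theta_A(M)B.
\end{equation}
Transposing (\ref{eqn_triple}), we may replace $A$ by $A^T$ in this
argument.  So $\Nom{A^T}=\Nom{B}$, and (\ref{eqn_ThetaB}) gives
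$\Theta_{A^T}=\Theta_A$.  The statements about $C$ follow by symmetry.
Finally, from (\ref{eqn_duality}), (\ref{eqn_ThetaB}) and the analogue of
(\ref{eqn_ThetaB}) for $(C,B^T)$, both $\Theta_C(\Theta_B(M))$ and
$\Theta_B(\Theta_A(M))$ are equal to $nB^TM(B^T)^{-1}$.\qed

An equivalence relation $S$ is \textsl{closed} in a Bose-Mesner algebra
if its $01$-matrix $J_S$ belongs to the algebra.  Its classes then have a
common size, which we denote by $|S|$.  The intersection of two closed
relations is closed.  We call a Jones triple \textsl{primitive} if
$n\ge2$ and every relation $S$ that is closed in $\Nom{A}$ has $|S|=1$ or
$|S|=n$.  This says that the association scheme of $\Nom{A}$ is primitive
in the usual sense.

Suppose $S$ is closed in $\Nom{W}$.  We have $J_S^2=|S|J_S$ and
$J_S\schur J_S=J_S$.  By (\ref{eqn_duality}), the matrix
$F=|S|^{-1}\Theta_W(J_S)$ is a symmetric $01$-matrix with unit diagonal
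such that $F^2=(n/|S|)F$.  So it is the matrix of a relation $S^W$ that is
closed in $\Nom{W^T}$, with $|S^W|=n/|S|$, and $(S^W)^{W^T}=S$.  By the
definition of $\Theta_W$, the entrywise ratio of columns $b$ and $c$ of
$W$ is constant on each class of $S$ if $(b,c)\in S^W$.  Otherwise it sums
to zero on each class of $S$.

Now let $(A,B,C)$ be a Jones triple and let $S$ be closed in $\Nom{A}$.
We put $S^\perp=S^A$.  We also transport $S$ and $S^\perp$ to $\Om'$,
keeping the same names: on $\Om'$, the symbol $S$ stands for
$(S^\perp)^B$ and the symbol $S^\perp$ stands for $S^B$.  By
Lemma~\ref{lem_Nomura}, these two relations are closed in $\Nom{C}$ and
are exchanged by $\Theta_C$.  This proves the following.

\begin{lemma}
\label{lem_ratio}
On both $\Om$ and $\Om'$, the classes of $S$ have size $|S|$ and the
classes of $S^\perp$ have size $n/|S|$.  Let $M$ be one of $A$, $B$, $C$
or their transposes.  The ratio of rows $x$ and $x'$ of $M$ is constant on
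each class of $S^\perp$ if $(x,x')\in S$, and otherwise it sums to zero on
each class of $S^\perp$.  The same holds with $S$ and $S^\perp$
interchanged.\qed
\end{lemma}

In particular, a submatrix of $M$ has rank one if its rows form a class of
$S$ and its columns form a class of $S^\perp$, or the reverse.  We also
see that $S_1\subseteq S_2$ implies $S_2^\perp\subseteq S_1^\perp$.  We
call a closed relation $T$ \textsl{isotropic} if $T\subseteq T^\perp$ on
$\Om$.  The same inclusion then holds on $\Om'$.  For any closed $S$, the
relation $T=S\cap S^\perp$ is isotropic, because
$T\subseteq S^\perp\subseteq T^\perp$.

\section{Tensor Products}
\label{section_Tensor}

We first consider a closed relation $S$ that meets $S^\perp$ trivially.

\begin{theorem}
\label{thm_tensor}
Let $(A,B,C)$ be a Jones triple of order $n$.  Suppose $S$ is closed in
$\Nom{A}$ and $|S\cap S^\perp|=1$.  Then, up to an odd gauge
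transformation,
\[
(A,B,C)=(A_1\otimes A_2,\ B_1\otimes B_2,\ C_1\otimes C_2),
\]
where $(A_1,B_1,C_1)$ and $(A_2,B_2,C_2)$ are Jones triples of orders
$|S|$ and $n/|S|$.  The invariants satisfy $Z=Z_1Z_2$ on all links.
\end{theorem}
{\sl Proof.}
Each class of $S$ in $\Om$ meets each class of $S^\perp$ in exactly one
point.  The same is true in $\Om'$.  For if $y$ and $y'$ are related by
both $S$ and $S^\perp$, then the ratio of columns $y$ and $y'$ of $B$ is
constant on the classes of both relations, so it is constant and $y=y'$.
We may therefore write the points of $\Om$ and $\Om'$ as pairs
$x=(x_1,x_2)$, where $x_2$ names the class of $S$ and $x_1$ names the
class of $S^\perp$.

Let $M$ be one of $A$, $B$ and $C$, and write $0$ for a fixed value of
each coordinate.  By Lemma~\ref{lem_ratio}, the ratio
\[
\phi=M(x,y)/M((0,x_2),y)
\]
does not depend on $y_2$, and $M((0,x_2),y)/M((0,0),y)$ does not depend on
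$y_1$.  Applying the lemma to the columns $y$ and $(0,y_2)$, we see that
$\phi(x,y_1)/\phi(x,0)$ does not depend on $x_2$.  Hence
\begin{equation}
\label{eqn_product}
M(x,y)=g(x)\,M_1(x_1,y_1)\,M_2(x_2,y_2)\,h(y)
\end{equation}
for some functions $g$, $h$ and matrices $M_1$, $M_2$.  Since $M$ is type
II, so are $M_1$ and $M_2$.

Take $M=A$.  The diagonal of $A$ is constant, so $g(x)h(x)$ is a product
of a function of $x_1$ and a function of $x_2$.  After absorbing these in
$A_1$ and $A_2$, we have $h=1/g$.  An odd gauge transformation now gives
$A=A_1\otimes A_2$, and similarly $C=C_1\otimes C_2$.

Next take $M=B$ in (\ref{eqn_product}).  For any $y$ and $y'$ in $\Om'$,
let $X=AD_{y'}D_y^{-1}A^{-1}$.  By (\ref{eqn_conj}),
\[
X=(D_{y'}^{-1}AD_{y'})(D_y^{-1}A^{-1}D_y)=D_{y'}^{-1}XD_y,
\]
and so
\begin{equation}
\label{eqn_intertwine}
XD_y=D_{y'}X.
\end{equation}
Suppose $y'_2=y_2$.  Then $D_{y'}D_y^{-1}=E\otimes I$ with $E$ diagonal,
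and $X=A_1EA_1^{-1}\otimes I$.  Compare the entries of
(\ref{eqn_intertwine}) in row $(b,x_2)$ and column $(c,x_2)$.  If the
$bc$-entry of $A_1EA_1^{-1}$ is not zero, then $g(b,x_2)/g(c,x_2)$ does
not depend on $x_2$.  As $y'_1$ varies, the matrices $E$ span all diagonal
matrices, because $B_1$ is invertible.  Since $A_1$ and $A_1^{-1}$ have no
zero entries, every pair $b,c$ occurs for some $E$.  Thus $g$ is a product
of a function of $x_1$ and a function of $x_2$.  By symmetry $h$ factors
as well, and we may assume that $B=B_1\otimes B_2$.

The first relation in (\ref{eqn_triple}) is now an equality of two tensor
products.  Hence $A_1DA_1=\lambda DA_1D$ for each diagonal matrix $D$
formed from a column of $B_1$, and the corresponding equation holds for
$A_2$ and $B_2$ with $\lambda^{-1}$.  The two columns can be chosen
independently, so $\lambda$ is constant.  Replacing $A_1$ by
$\lambda^{-1}A_1$ and $A_2$ by $\lambda A_2$ makes it equal to $1$.  After
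treating $C$ in the same way, we have two Jones triples.  Both $\tau$ and
$a$ are multiplicative under tensor products, so $Z=Z_1Z_2$.\qed

\section{Isotropic Relations and Abelian Groups}
\label{section_Groups}

In this section and the next, $(A,B,C)$ is a Jones triple of order $n$ and
$T$ is an isotropic relation with $|T|=m$.  Let $Q$ and $Q'$ be the sets
of classes of $T^\perp$ in $\Om$ and $\Om'$.  Each has $m$ elements, and
each class of $T^\perp$ is a union of $n/m^2$ classes of $T$.  We will
split $\com^\Om$ into $m^2$ subspaces that are permuted by $A$ and by the
matrices $D_y$.

For $u$ in $Q$, let $P_u$ be the diagonal $01$-matrix with support $u$,
and put $\hat P_u=AP_uA^{-1}$.  Then
\[
\hat P_u(x,x')=\frac1n\sum_{z\in u}\frac{A(x,z)}{A(x',z)}.
\]
By Lemma~\ref{lem_ratio} this entry is zero unless $(x,x')\in T$, and in
that case it equals $m^{-1}A(x,z)/A(x',z)$ for any $z$ in $u$.  So
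$\hat P_u$ is block diagonal with respect to the classes of $T$, and each
block has rank one and no zero entries.  It follows that $\hat P_u$
commutes with each diagonal matrix that is constant on the classes of
$T$, and in particular with each $P_i$.  Let $U_{i,u}$ be the image of
$P_i\hat P_u$.  Then
\[
\com^\Om=\bigoplus_{i,u\in Q}U_{i,u},\qquad \dim U_{i,u}=n/m^2.
\]
We define subspaces $U'_{j,w}$ of $\com^{\Om'}$ in the same way, using
$C$.

\begin{lemma}
\label{lem_group}
For each $j$ in $Q'$ there is an abelian group $K_j=(Q,+_j)$ such that
\[
D_y\,U_{i,u}=U_{i,\,u+_ji}\quad\text{for all } y\in j,
\qquad\text{and}\qquad
A\,U_{i,u}=U_{2i-u,\,i}.
\]
Here $2i-u$ is computed in $K_j$, and so it does not depend on $j$.
\end{lemma}
{\sl Proof.}
Fix $y$ in $j$.  For each of the $m$ points $y'$ with $(y,y')\in T$, the
diagonal matrix $E=D_{y'}D_y^{-1}$ is constant on the classes of
$T^\perp$.  We regard it as a function on $Q$.  These $m$ functions are
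linearly independent because $B$ is invertible, so they separate the
points of $Q$.  Let $X=AEA^{-1}$.  On $U_{i,u}$ the matrix $E$ acts as the
scalar $E(i)$, and $X$ acts as $E(u)$.  Thus the spaces $U_{i,u}$ are the
joint eigenspaces of all the matrices $E$ and $X$.

By (\ref{eqn_intertwine}),
\begin{equation}
\label{eqn_DXD}
D_y^{-1}XD_y=EX.
\end{equation}
So $E$ acts on $D_yU_{i,u}$ as $E(i)$, and $X$ acts on it as $E(i)E(u)$.
Hence $D_yU_{i,u}=U_{i,v}$, where $v$ satisfies
\[
E(v)=E(u)E(i)\qquad\text{for all } E.
\]
The functions $E$ therefore embed $Q$ in $(\com^*)^m$ as a finite set that
is closed under multiplication.  Such a set is a subgroup, and we write
$v=u+i$.

Equation~(\ref{eqn_DXD}) also gives $D_yX^{-1}D_y^{-1}=EX^{-1}$.  Using
(\ref{eqn_conj}), we get
\[
A^{-1}EA=(D_{y'}AD_{y'}^{-1})(D_yA^{-1}D_y^{-1})
=E\,D_yX^{-1}D_y^{-1}=E^2X^{-1}.
\]
Since $A^{-1}XA=E$, we conclude that $AU_{i,u}=U_{2i-u,i}$.

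Finally, if $z$ is another point of $j$, then $D_zD_y^{-1}$ is constant on
the classes of $T$.  It fixes each $U_{i,u}$, and so $y$ and $z$ define
the same addition.\qed

By symmetry, each $i$ in $Q$ gives a group $K'_i=(Q',+'_i)$ that describes
the action of $C$ and of the matrices $D'_x$ with $x\in i$.

\begin{lemma}
\label{lem_zero}
Let $i\in Q$ and $j\in Q'$.  The following are equivalent:
\begin{enumerate}
\item $i$ is the zero of $K_j$;
\item $j$ is the zero of $K'_i$;
\item for $x\in i$ and $y\in j$, the entry $B(x,y)$ depends only on the
classes of $T$ that contain $x$ and $y$.
\end{enumerate}
\end{lemma}
{\sl Proof.}
Let $y\in j$.  The class $i$ is the zero of $K_j$ if and only if $E(i)=1$
for each $E$ in the previous proof.  This says that $B(x,y')=B(x,y)$
whenever $x\in i$ and $(y,y')\in T$.  Thus (3) implies (1).  If (1) holds,
then in addition $D_y$ fixes each $U_{i,u}$, and so it commutes with
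$P_i\hat P_u$.  The blocks of $\hat P_u$ have no zero entries, so $D_y$ is
constant on each class of $T$ in $i$.  Thus (1) implies (3).  By symmetry,
(2) is equivalent to (3).\qed

Sending $j$ to the zero of $K_j$ is therefore a bijection from $Q'$ to
$Q$.  We use it to identify the two sets.  For each $j$ in $Q$ we now have
two groups $K_j$ and $K'_j$ on the set $Q$, both with zero $j$.  These
groups need not coincide, but the braid relation ties them together.

\begin{lemma}
\label{lem_exchange}
For all $i$, $j$ and $u$ in $Q$, the sum $u+_ji$ is equal to the
difference $u-j$ computed in $K'_i$.  The same holds with $K$ and $K'$
interchanged.
\end{lemma}
{\sl Proof.}
Fix $i$, and let $t_j$ be the permutation $u\mapsto u+_ji$ of $Q$.  All
unmarked sums below are taken in $K'_i$.  On $\com^\Om\otimes\com^{\Om'}$,
Lemma~\ref{lem_group} gives
\[
\sigma_2\,(U_{i,u}\otimes U'_{j,w})=U_{i,\,t_j(u)}\otimes U'_{j,\,w+j},
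\qquad
\sigma_3\,(U_{i,u}\otimes U'_{j,w})=U_{i,u}\otimes U'_{2j-w,\,j}.
\]
Hence $\sigma_2\sigma_3\sigma_2$ replaces $u$ by $t_{j-w}t_j(u)$, while
$\sigma_3\sigma_2\sigma_3$ replaces it by $t_{2j-w}(u)$.  As $j$ and $w$
are arbitrary, the map $j\mapsto t_j$ is a homomorphism from $K'_i$ to the
symmetric group on $Q$.  Since $t_j(j)=i$ for all $j$, we find that
\[
t_j(u)=t_jt_u^{-1}(i)=t_{u-j}^{-1}(i)=u-j.
\]
The last assertion follows by symmetry.\qed

\begin{lemma}
\label{lem_N}
There is a single group $N$ of permutations of $Q$ which, for every group
$K$ among the $K_j$ and $K'_j$, consists of the translations of $K$ by the
elements of $2K$.
\end{lemma}
{\sl Proof.}
By Lemma~\ref{lem_group}, the reflection $r_j\colon u\mapsto 2j-u$ is the
same in all of the groups $K_i$.  Likewise there is a reflection $r'_j$
common to the groups $K'_i$.  In $K_j$ the element $r_j(i)$ is the
negative of $i$, so $r_j(i)+_ji=j$.  By Lemma~\ref{lem_exchange}, this
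means that $r_j(i)=2j$ in $K'_i$.  Since $i$ is the zero of $K'_i$, we have
$r_j(i)=r'_j(i)$.  So all the groups have the same reflections.  In each
of them $r_ir_j$ is translation by $2(i-j)$, and we take $N$ to be the set
of these products.\qed

The orbits of $N$ are the cosets of $2K$ in each of our groups $K$.  The
group $N$ acts regularly on each orbit, and its order divides $m$.

\section{Reduction to Primitive Triples}
\label{section_Reduction}

We keep the notation of the previous section.  Fix $r$ and a point $y$ of
$\Om_{r+1}$, and let $j\in Q$ be the class of $y$.  A \textsl{state} is a
sequence $(i_1,u_1,\ldots,i_r,u_r)$ of elements of $Q$, and we set
$i_{r+1}=j$.  The space of $\rho_y$ is the direct sum, over all states, of
the subspaces
\[
U_{i_1,u_1}\otimes U'_{i_2,u_2}\otimes U_{i_3,u_3}\otimes\cdots.
\]
By Lemma~\ref{lem_group}, the group $\Br{2r+1}$ permutes these summands.
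The generators act on states by the rules
\begin{equation}
\label{eqn_states}
\begin{aligned}
\sigma_{2s-1}&\colon\quad (i_s,u_s)\mapsto(2i_s-u_s,\ i_s),\\
\sigma_{2s}&\colon\quad u_s\mapsto u_s+_{i_{s+1}}i_s,\qquad
u_{s+1}\mapsto u_{s+1}+'_{i_s}i_{s+1}.
\end{aligned}
\end{equation}
Here the primed and unprimed sums are interchanged when $s$ is even, and
$u_{s+1}$ is absent when $s=r$.  The \textsl{constant state}, in which
every entry is $j$, is fixed by all braids.

We need two classical facts about the determinant $\det L$ of a link; see
\cite{Lick,Prz}.  First, $\det L$ is odd if and only if $L$ is a knot.
Second, for a finite abelian group $N$, let $\Br{\ell}$ act on $N^\ell$ by
\begin{equation}
\label{eqn_Fox}
\sigma_k\colon\quad(c_k,c_{k+1})\mapsto(2c_k-c_{k+1},\ c_k).
\end{equation}
The vectors fixed by $\beta$ are the \textsl{Fox colourings} of its closure
$L$.  If $\det L$ is coprime to $|N|$, then each of them is constant.

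\begin{lemma}
\label{lem_fixed}
Suppose the closure $L$ of $\beta\in\Br{2r+1}$ has determinant coprime to
$m$.  Then the constant state is the only state fixed by $\beta$.
\end{lemma}
{\sl Proof.}
We first show that all entries of a fixed state lie in the $N$-orbit of
$j$.  If $m$ is odd then $N$ is transitive and there is nothing to prove.
So assume that $m$ is even, in which case $L$ is a knot.

The $N$-orbit of $u+_ki$ depends only on the orbits of $u$, $i$ and $k$.
For $u$ and $i$ this follows from Lemma~\ref{lem_N}, and for $k$ it
follows from Lemmas~\ref{lem_exchange} and \ref{lem_N}.  The same is true
for the primed sums.  Hence (\ref{eqn_states}) induces an action on states
modulo $N$.  In this action $\sigma_{2s-1}$ interchanges $i_s$ and $u_s$,
and $\sigma_{2s}^2$ is trivial.  So the action factors through the
symmetric group of degree $2r+1$.  Since $L$ is a knot, the image of
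$\beta$ is conjugate to the image of
$\delta=\sigma_1\sigma_2\cdots\sigma_{2r}$.  The constant state is fixed by
the whole group, so it suffices to show that $\delta$ fixes no other state
modulo $N$.

Suppose $\delta$ fixes a state modulo $N$, and apply its factors to the
state one at a time.  Each generator is used once.  Only $\sigma_{2s-1}$
can change $i_s$, so it must act trivially when its turn comes, with
$u_s=i_s$ at that moment.  Now only $\sigma_2$ can change $u_1$.  Hence
$i_1=i_2$, and $\sigma_2$ acts trivially.  Then only $\sigma_4$ can change
$u_2$, and so on.  Thus every factor acts trivially and all entries equal
$j$ modulo $N$, as required.

Now identify the orbit of $j$ with $N$, written additively, so that $j$
corresponds to $0$.  Let $i$, $k$ and $u$ lie in this orbit.  The
translation of $K_k$ that sends $k$ to $i$ belongs to $N$, and the same is
true for $K'_k$.  Therefore
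\[
u+_ki=u+'_ki=u+i-k.
\]
For a state with entries in this orbit, define
\[
g_s=\sum_{t=1}^s(u_t-i_t),\qquad
c_{2s-1}=i_s+g_{s-1},\qquad c_{2s}=i_s+g_s,
\]
with $g_0=0$.  This gives a vector $c=(c_1,\ldots,c_{2r+1})$ in
$N^{2r+1}$.  The generator $\sigma_{2s-1}$ subtracts $u_s-i_s$ from $i_s$
and fixes each $g_t$.  The generator $\sigma_{2s}$ adds $i_s-i_{s+1}$ to
$g_s$, and fixes each $i_t$ and every other $g_t$.  In both cases the
effect on $c$ is given by (\ref{eqn_Fox}).

So if $\beta$ fixes the state, then $c$ is a Fox colouring of $L$.  As
$|N|$ divides $m$, the vector $c$ is constant.  Then $u_s=i_s$ for all
$s$, and $i_1=\cdots=i_{r+1}=j$.\qed

Next we identify the representation carried by the constant state.  For
$j$ in $Q$, choose one point from each class of $T$ in the class $j$ of
$\Om$, and call the resulting set $R$.  Choose $R'$ in the class $j$ of
$\Om'$ in the same way.  We define the \textsl{fibre} over $j$ to be the
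triple of submatrices
\[
\bigl(mA_{R\times R},\ B_{R\times R'},\ mC_{R'\times R'}\bigr).
\]

\begin{theorem}
\label{thm_fibre}
Let $(A,B,C)$ be a Jones triple of order $n$ with invariant $Z$, and let
$T$ be an isotropic relation with $|T|=m$.  Then each fibre is a Jones
triple of order $n/m^2$.  Its invariant agrees with $Z$ on every link whose
determinant is coprime to $m$.
\end{theorem}
{\sl Proof.}
Let $x$ and $x'$ be distinct points of $R$.  They are related by $T^\perp$
but not by $T$.  By Lemma~\ref{lem_ratio}, the ratio of rows $x$ and $x'$
of $A$ is constant on the classes of $T$ and sums to zero on $j$.  Hence it
sums to zero on $R$, and $A_{R\times R}$ is type II.  The same argument
applies to the other two matrices.

For $z$ in $R$, let $[z]$ be its class under $T$.  Let $\phi_z$ be the
vector that agrees with column $z$ of $A$ on $[z]$ and is zero elsewhere.
From our description of $\hat P_j$, the vectors $\phi_z$ form a basis of
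$U_{j,j}$.  This space is invariant under $A$.  If $x\in R$ and
$z'\in[z]$, then Lemma~\ref{lem_ratio} gives
\[
\alpha\,A(x,z')=A(x,z)A(z,z'),\qquad A(z,z')A(z',z)=\alpha^2.
\]
So the coefficient of $\phi_x$ in $A\phi_z$ is
\[
\frac{(A\phi_z)(x)}{\phi_x(x)}
=\frac1\alpha\sum_{z'\in[z]}A(x,z')A(z',z)=mA(x,z).
\]
Thus $A$ acts on $U_{j,j}$ as $mA_{R\times R}$.  By Lemma~\ref{lem_zero},
we have $D_y\phi_z=B(z,y)\phi_z$ for $y$ in $j$.  The symmetric statements
hold for $U'_{j,j}$.  Restricting (\ref{eqn_triple}) to these two spaces
shows that the fibre is a Jones triple.  Its constant $a$ is
$m\alpha\sqrt{n/m^2}$, which is the same as that of $(A,B,C)$.

Write $L$ as the closure of a braid $\beta$ in $\Br{2r+1}$.  Choose $y$ in
$R$ or $R'$, according to the parity of $r$.  If $\det L$ is coprime to
$m$, then by Lemma~\ref{lem_fixed} only the summand of the constant state
contributes to $\tr\rho_y(\beta)$.  By the computation above and
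Lemma~\ref{lem_zero}(3), the representation on this summand is the
representation $\rho_y$ of the fibre.  The result now follows from
Lemma~\ref{lem_one_spin}.\qed

We can now prove our main result.

\begin{theorem}
\label{thm_main}
Let $Z$ be the invariant of a Jones triple of order $n$.  Then there are
primitive Jones triples of orders $n_1,\ldots,n_t$, where $t\ge0$, and a
positive integer $m$, such that
\[
n=m^2n_1\cdots n_t
\]
and the invariants $Z_1,\ldots,Z_t$ of these triples satisfy
\[
Z(L)=Z_1(L)\cdots Z_t(L)
\]
for every link $L$ whose determinant is coprime to $m$.
\end{theorem}
{\sl Proof.}
We use induction on $n$.  If $n=1$ we take $t=0$, and if the triple is
primitive we take $t=1$; in both cases $m=1$.  Otherwise there is a closed
relation $S$ with $1<|S|<n$.  Let $T=S\cap S^\perp$.

If $|T|=1$, then by Theorem~\ref{thm_tensor} the invariant is the product
of the invariants of two smaller triples.  We apply induction to both, and
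multiply the two values of $m$.  If $|T|>1$, then $T$ is isotropic and
Theorem~\ref{thm_fibre} applies.  We apply induction to a fibre, and
multiply its value of $m$ by $|T|$.\qed

\begin{corollary}
\label{cor_main}
Let $Z$ be the invariant of a spin model or a four-weight spin model of
order $n$.  There is a product of invariants of primitive Jones triples
that agrees with $Z$ on
\begin{enumerate}
\item all knots whose determinant is coprime to $n$;
\item all knots, if the odd part of $n$ is squarefree;
\item all links, if $n$ is squarefree.
\end{enumerate}
In particular, if $Z$ distinguishes two knots of determinant one, then so
does a primitive triple whose order divides $n$.
\end{corollary}
{\sl Proof.}
In Theorem~\ref{thm_main}, the integer $m^2$ divides $n$.  This gives (1).
In case (2) it shows that $m$ is a power of two, and knots have odd
determinant.  In case (3) it shows that $m=1$.\qed

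\section{Yamada's Spin Model}
\label{section_V}

Let $d^2=n$.  For $n\times n$ matrices $A$, $B$ and $C$, with $A$ and $C$
symmetric, we define
\[
V(A,B,C)=
\begin{pmatrix}
dA & -dA & \Sinv{B} & \Sinv{B}\\
-dA & dA & \Sinv{B} & \Sinv{B}\\
\SinvT{B} & \SinvT{B} & dC & -dC\\
\SinvT{B} & \SinvT{B} & -dC & dC
\end{pmatrix}.
\]
Yamada \cite{Yamada} proved that if $(A,B)$ is an invertible Jones pair
with $A$ symmetric, then $V(A,B,A)$ is a spin model with loop variable
$2d$.  A second proof is given in \cite{CG}.

\begin{theorem}
\label{thm_V}
Let $W$ be a symmetric spin model of order $4n$, with loop variable $2d$
and diagonal entry $w$.  The following are equivalent:
\begin{enumerate}
\item after reordering its index set, $W=V(A,B,C)$ for some $A$, $B$ and
$C$;
\item $\Nom{W}$ contains a permutation matrix $P$ such that $P^2=I$ and
$W\schur P=-wP$.
\end{enumerate}
If these hold, then $(A,B,C)$ is a Jones triple, and its invariant agrees
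with the invariant of $W$ on every knot.
\end{theorem}
{\sl Proof.}
Assume (1).  Let $P$ interchange the first quarter of the indices with the
second, and the third with the fourth.  The ratio of two columns of $W$ is
fixed by $P$ if the columns lie in the same half, and is negated by $P$
otherwise.  So $P\in\Nom{W}$, and (2) holds.

Assume (2).  Then $P$ has no fixed points, and $I+P$ is the matrix of a
closed relation $T$ with $|T|=2$.  The relation $T^\perp$ has two classes,
each of size $2n$.  Let $\{z,z'\}$ be a class of $T$.  The ratio of columns
$z$ and $z'$ of $W$ is constant on each class of $T^\perp$, and its entries
sum to zero.  It takes the value $-1$ at both $z$ and $z'$.  Hence $z$ and
$z'$ lie in the same class of $T^\perp$, and the ratio is $-1$ on this
class and $1$ on the other.  Since $W$ is symmetric, (1) follows.

Now apply Theorem~\ref{thm_fibre} to $T$ and the triple
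$\bigl((2d)^{-1}W,\ \Sinv{W},\ (2d)^{-1}W\bigr)$.  The relation $T$ is
isotropic, and the classes of $T^\perp$ are the two halves of the index
set.  By Lemma~\ref{lem_zero}(3), the first half of $\Om$ is identified
with the second half of $\Om'$.  Take $R$ to be the first quarter and $R'$
to be the third.  The fibre is then $(A,B,C)$.  Since $m=2$, its invariant
agrees with that of $W$ on all knots.\qed

Condition~(2) can be tested directly, since $P$ must be one of the
adjacency matrices of the scheme $\Nom{W}$.

\begin{corollary}
\label{cor_four_weight}
For every four-weight spin model of order $n$, there is a symmetric spin
model of order $4n$ that has the same invariant on all knots.
\end{corollary}
{\sl Proof.}
A four-weight spin model corresponds to an invertible Jones pair $(A,B)$.
By Proposition~7 of \cite{J_4wt}, an odd gauge transformation makes $A$
symmetric.  Now apply Yamada's theorem and Theorem~\ref{thm_V} to
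$V(A,B,A)$.\qed

\section{Comments}
\label{section_Comments}

The condition on the determinant cannot be removed from
Theorem~\ref{thm_fibre}.  Let $\zeta$ be a primitive ninth root of unity,
and consider the cyclic model on $\ints_9$, whose entries are proportional
to $\zeta^{(x-y)^2}$.  The subgroup of order three gives an isotropic
relation whose fibres have order one.  However, on the trefoil the
invariant has absolute value
\[
\frac13\Bigl|\sum_{x\in\ints_9}\zeta^{3x^2}\Bigr|=\sqrt3.
\]
In this example the extra terms form a Gauss sum.  We do not know whether,
for a general triple, each non-constant Fox colouring of a knot
contributes the invariant of the fibre multiplied by a root of unity.  If
it does, then the reduction extends to all knots, at the cost of an extra
factor that is a weighted count of colourings.

Links with more than one component behave differently when $m$ is even.
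Jaeger's formula for the Hadamard models \cite{J_New} is a sum over
sublinks, and for a knot it collapses to a single Jones polynomial.  The
first half of the proof of Lemma~\ref{lem_fixed} shows that this collapse
does not depend on any special property of Hadamard matrices or of the
Potts model.

We have not classified the primitive Jones triples, and we do not know
whether each of them has the same knot invariant as a primitive symmetric
spin model.  By Corollary~\ref{cor_main}, a search for spin models that
distinguish new pairs of knots of determinant one can be confined to
primitive self-dual association schemes.

\end{document}
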